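\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Positivity and the Identification of\\ Single World Intervention Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In {\it Potential Outcome and Decision Theoretic Foundations for Statistical Causality}, \citet{rr} derive the extended g-formula from two assumptions: distributional consistency, and a local Markov property for the Single World Intervention Graph (SWIG). Their Theorems 11 and 12 show that the distribution $p(V(b))$ under an intervention $b$ is identified if all of $V$ is observed and the conditional distributions in the formula are defined. The second proviso is a positivity assumption. Here we ask what is identified when some variables are hidden and only specified positivity assumptions are made.

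If every configuration of the observed variables has positive probability, the answer is given by the ID algorithm \citep{tp,sp,hv}; \citet{srr} extend it to natural values of treatment. Strict positivity is, however, much stronger than the assumption customary in longitudinal studies, which concerns the treatments alone \citep{robins}. Nor can it simply be dropped \citep{kivva}. \citet{hwang} and \citet{lchen} give weaker conditions that justify particular identification formulas. \citet{cd} pose the general problem, in which a list of constraints $p(S\mid Z)>0$ is part of the input, and give a necessary condition. To our knowledge no necessary and sufficient condition was known, even when positivity is assumed just for each treatment given its past.

We prove two results.
\begin{itemize}
\item[(I)] Suppose each constraint concerns an ancestral set $S\cup Z$. Then a graphical condition, checkable in polynomial time, is necessary and sufficient for identification of $p(Y(b))$. Hidden variables are allowed, and $Y$ may include natural values of treatment (Theorem~\ref{thm:main}).
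\item[(II)] For arbitrary constraints, identifiability is undecidable, and no effective calculus is both sound and complete. This holds even without hidden variables. It also holds if each set $S\cup Z$ lacks at most one of its ancestors (Theorem~\ref{thm:undec}).
\end{itemize}

\section{Relating Observed and Interventional Distributions}

Let $\G$ be a DAG on $V=\{1,\dots,n\}$, numbered in a topological order, and put $[t]=\{1,\dots,t\}$. State spaces are finite, with at least two elements. A set $O\subseteq V$ is observed, $H=V\setminus O$ is hidden, and $A\subseteq O$ is the set of intervention targets. For an assignment $b$ to $B\subseteq A$, the vector $V(b)$ includes the natural values of the treatments $B$. We write $x^b$ for $x$ with its $B$-coordinates replaced by $b$.

A {\it model} is a family of distributions $p(V(b))$, one for each $B\subseteq A$ and each $b$, that obeys the two assumptions of \citet{rr}:
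\begin{itemize}
\item[] {\bf Distributional consistency:} $p(V(b,x_i)=x)=p(V(b)=x)$ for $i\in A\setminus B$ and all $x$.
\item[] {\bf Local Markov property:} for assignments $a$ to $A$, the distribution of $X_i(a)$ given $X_{[i-1]}(a)=x_{[i-1]}$, where defined, depends only on $a_{\pa_\G(i)\cap A}$ and $x_{\pa_\G(i)\setminus A}$.
\end{itemize}

\subsection{The fully observed case}

We first restate the g-formula in a form that needs no positivity.

\begin{lemma}\label{lem:kernels}
A family is a model if and only if there are probability kernels $k_i$ such that, for all $B$, $b$ and $x$,
\begin{equation}\label{eq:g}
p(V(b)=x)=\prod_{i\in V}k_i\bigl(x_i\mid x^b_{\pa_\G(i)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $k_i$ be the conditional distribution in the local Markov property, chosen arbitrarily where that is never defined. The chain rule gives (\ref{eq:g}) for $B=A$. Repeated use of consistency gives $p(V(b)=x)=p(V(b,x_{A\setminus B})=x)$, and hence (\ref{eq:g}) for all $B$. Conversely, both assumptions can be read off (\ref{eq:g}).
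\end{proof}

When nothing is hidden, this gives an elementary exact form of the proviso of Richardson and Robins.

\begin{proposition}
Let $O=V$ and fix $p(V)$ and $b$. The models with this observed distribution fail to agree on $p(V(b))$ if and only if there are $i$ and $x$ such that $p(x_j\mid x^b_{\pa_\G(j)})$ is defined and positive for all $j<i$, while $p(x^b_{\pa_\G(i)})=0$.
\end{proposition}

\begin{proof}
The row $k_i(\cdot\mid y)$ equals $p(\cdot\mid y)$ if $p(y)>0$. Otherwise it can be changed without changing $p(V)$. If there is no pair $(i,x)$ as stated, the distribution of $X_{[i]}(b)$ is determined by induction on $i$. If there is one, changing the row at $x^b_{\pa_\G(i)}$ changes that distribution.
\end{proof}

\subsection{Hidden variables}

From now on $\pa$, $\an$ and `child' refer to the latent projection of $\G$ on $O$, unless $\G$ is indicated. This graph has an edge $i\to j$ if $\G$ has a directed path from $i$ to $j$ whose intermediate vertices are all hidden. It has an edge $i\leftrightarrow j$ if some hidden vertex has such paths to both $i$ and $j$. Each vertex is its own ancestor, and $M$ is {\it ancestral} if $\an(M)=M$. The {\it districts} of $R\subseteq O$ are its connected components under the bidirected edges within $R$.

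For $R\subseteq O$ and a configuration $x$ of $O$, define
\[
q_R(x)=\sum_{x_H}\ \prod_{i\in R\cup H}k_i(x_i\mid x_{\pa_\G(i)}),
\qquad \Sigma_R=\{x:q_R(x)>0\}.
\]
Thus $q_O=p(O)$ and $q_\emptyset=1$. The following facts go back to \citet{tp}. We include the proof to show that they hold in the presence of zeros.

\begin{lemma}\label{lem:q}
\begin{itemize}
\item[\rm(i)] $q_R$ depends only on the coordinates in $R\cup\pa(R)$.
\item[\rm(ii)] If $R'\subseteq R$ and $\pa(R')\cap R\subseteq R'$, then $q_{R'}=\sum_{x_{R\setminus R'}}q_R$.
\item[\rm(iii)] If $R,R'$ are disjoint and no bidirected edge joins them, then $q_{R\cup R'}=q_Rq_{R'}$.
\item[\rm(iv)] If $R'\subseteq R$, then $q_R\le q_{R'}$.
\item[\rm(v)] If $\Delta$ is a district of $R$ and $x\in\Sigma_R$, then
$q_\Delta(x)=\prod_{i\in\Delta}q_{R\cap[i]}(x)/q_{R\cap[i-1]}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a hidden vertex relevant to $R$ if it has a directed path to $R$ through hidden vertices. The other hidden vertices can be summed out in reverse order, which gives (i). A vertex of $R$ with no child in $R$ then occurs only in its own factor, so it too can be summed out; repeating this gives (ii). The sets in (iii) have no relevant vertex in common. Part (iv) holds because $k_i\le1$. In (v) the denominators are positive by (iv). By (iii) the $i$th ratio is $q_{\Delta\cap[i]}(x)/q_{\Delta\cap[i-1]}(x)$, so the product telescopes.
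\end{proof}

Fix $B\subseteq A$ and $Y\subseteq O$; these sets may overlap. Let $Y^*$ be the set of ancestors of $Y$ once the edges out of $B$ are deleted. Define $q^b_R$ like $q_R$, using the kernels in (\ref{eq:g}). Lemma~\ref{lem:q}, applied to the graph without the edges out of $B$, gives
\begin{equation}\label{eq:districts}
p(Y^*(b)=x_{Y^*})=q^b_{Y^*}(x)=\prod_{D\text{ a district of }Y^*}q^b_D(x).
\end{equation}
Let $x^R$ be $x$ with its coordinates in $B\setminus R$ replaced by those of $b$. If no treatment in $R$ has a child in $R$, then
\begin{equation}\label{eq:sub}
q^b_R(x)=q_R(x^R).
\end{equation}

\subsection{Positivity constraints}

\begin{definition}[{\citealp{cd}}]
For disjoint $S,Z\subseteq O$, the constraint $p(S\mid Z)>0$ states that $p(x_S,x_Z)>0$ for all $x_S$ whenever $p(x_Z)>0$. Given a list $\C$ of constraints, $p(Y(b))$ is {\em identified under $\C$} if, for all finite state spaces and all $b$, any two models that satisfy $\C$ and agree on $p(O)$ also agree on $p(Y(b))$.
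\end{definition}

We call the constraint {\it ancestral} if $S\cup Z$ is ancestral. Strict positivity is ancestral. So is positivity of a variable given its observed past, given its non-descendants, or given all other observed variables.

\section{Identification under Ancestral Constraints}

Throughout this section $\C$ is a list of ancestral constraints. A set is {\it covered for $r$} if it is contained in $S\cup Z$ for some constraint in $\C$ with $r\in S$. If $M$ is covered for $r$, then so are $\an(M)$ and all its subsets.

\begin{definition}
An edge $r\to c$ with $r,c\in R$ is {\em rigid in $R$} if either
\begin{itemize}
\item[\rm(1)] $r$ and $c$ lie in the same district of $R$; or
\item[\rm(2)] neither the district of $r$ nor the district of $c$ is covered for $r$.
\end{itemize}
An {\em obstruction} for a district $D$ of $Y^*$ is a set $R$, with $D\subseteq R\subseteq O$, in which every vertex of $R\setminus D$, and at least one vertex of $B\cap R$, is the tail of a rigid edge.
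\end{definition}

To search for an obstruction, start from $R=O$. Repeatedly delete a vertex outside $D$ that is not the tail of an edge rigid in the current set. Call the final set $R(D)$; the deletions may be made in any order.

\begin{theorem}\label{thm:main}
For any list $\C$ of ancestral constraints, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $p(Y(b))$ is identified under $\C$;
\item[\rm(b)] no district of $Y^*$ has an obstruction;
\item[\rm(c)] for each district $D$ of $Y^*$, no treatment is the tail of an edge rigid in $R(D)$.
\end{itemize}
When these hold, $p(Y(b))$ is a margin of {\rm(\ref{eq:formula})} below. When they fail, there is a counterexample in which each observed variable has eight states.
\end{theorem}

Condition (c) can be checked in polynomial time, and (b) implies (c) by definition. We prove that (c) implies (a) in \S\ref{sec:sound}, and that (a) implies (b) in \S\ref{sec:complete}.

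\subsection{Examples}

\noindent{\bf Strict positivity.} Every set is covered for every vertex, so the rigid edges are those within districts. An obstruction is then a single district, since the last vertex of any district not containing $D$ could not be a tail. For $Y\cap B=\emptyset$ this is the hedge criterion of \citet{sp}.
\medskip

\noindent{\bf Sequential positivity.} Suppose each variable in a set $P$ is positive given its observed past. Then an edge $r\to c$ is rigid unless $r\in P$ and $r$ is the last vertex of its district. Taking $P=B$ gives a complete criterion for the case where only the treatments are assumed positive.
\medskip

\noindent{\bf The front door.} Take $T\to M\to Y$ and $T\leftrightarrow Y$, with treatment $T$. Under $p(T)>0$ alone, $\{T,M,Y\}$ is an obstruction for $\{Y\}$. Under $p(T\mid M)>0$ the edge $T\to M$ is never rigid, so $p(Y(t))$ is identified.

\subsection{Consequences of positivity}

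A set of configurations is {\it $r$-free} if membership does not depend on $x_r$. Its {\it $r$-hull} is the smallest $r$-free set containing it. Call $R\subseteq O$ {\it good} if, among models satisfying $\C$:
\begin{itemize}
\item[(G1)] the whole function $q_R$ is determined by $p(O)$;
\item[(G2)] $\Sigma_{R\cap M}$ is $r$-free whenever $r\in R$ and $M$ is ancestral and covered for $r$.
\end{itemize}
The set $O$ is good, because $q_M=p(x_M)$ for ancestral $M$. If $R$ is good and $M$ is ancestral, then $R\cap M$ is good by Lemma~\ref{lem:q}(ii).

The first lemma shows that certain coordinates can be varied without leaving the support.

\begin{lemma}\label{lem:splice}
Let $R$ be good, let $\Delta$ be a district of $R$, and let $W\subseteq\Delta$. Suppose that, for each $r\in W$, every other district containing a child of $r$ is covered for $r$. If $x$ and $x'$ agree off $W$, $q_{R\setminus\Delta}(x)>0$ and $q_\Delta(x')>0$, then $q_R(x')>0$.
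\end{lemma}

\begin{proof}
Otherwise let $t$ be least with $q_{R\cap[t]}(x')=0$. Then $t\in R$; let $\Delta'$ be its district in $R$. By Lemma~\ref{lem:q}(iii), (iv) and the minimality of $t$,
\begin{equation}\label{eq:zero}
q_{\Delta'\cap[t]}(x')=0.
\end{equation}
In particular $\Delta'\ne\Delta$. Put $W'=W\cap\pa(\Delta')$, and let $x''$ equal $x$ on $W'$ and $x'$ elsewhere. Then $q_{\Delta'}(x'')=q_{\Delta'}(x)>0$.

Put $M=\an(\Delta')\cap[t]$. Both $M$ and $M\setminus\{t\}$ are ancestral and covered for every $r\in W'$. By minimality, $q_{(R\cap M)\setminus\{t\}}$ is positive at $x'$, and hence at $x''$ by (G2). Therefore
\[
q_{R\cap M}(x'')=q_{\Delta'\cap[t]}(x'')\,q_{(R\cap M)\setminus\Delta'}(x'')>0.
\]
Using (G2) again gives $q_{R\cap M}(x')>0$, which contradicts (\ref{eq:zero}).
\end{proof}

The next lemma justifies the deletions.

\begin{lemma}\label{lem:delete}
If $R$ is good and $r\in R$ is not the tail of an edge rigid in $R$, then $R\setminus\{r\}$ is good.
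\end{lemma}

\begin{proof}
Let $\Delta$ be the district of $r$. Since $r$ has no child in $\Delta$, we have $q_{\Delta\setminus\{r\}}=\sum_{x_r}q_\Delta$. Let $\Delta_1,\dots,\Delta_m$ be the districts containing children of $r$, where possibly $m=0$.

{\it Case 1: every $\Delta_j$ is covered for $r$.} With $x'$ ranging over configurations that agree with $x$ off $r$,
\begin{equation}\label{eq:case1}
q_{R\setminus\{r\}}(x)=\sum_{x'}q_\Delta(x')\,q_{R\setminus\Delta}(x)
=\sum_{x'\in\Sigma_R}q_R(x')\prod_{j=1}^m\frac{q_{\Delta_j}(x)}{q_{\Delta_j}(x')}.
\end{equation}
Here the second equality holds because nonzero terms have $x'\in\Sigma_R$, by Lemma~\ref{lem:splice}, and the remaining districts do not involve $x_r$.

Put $R_j=R\cap\an(\Delta_j)$. If $x'\in\Sigma_R$, then $x'\in\Sigma_{R_j}$, and so $x\in\Sigma_{R_j}$ by (G2). Since $\Delta_j$ is a district of $R_j$, Lemma~\ref{lem:q}(ii) and (v) show that $q_{\Delta_j}(x)$ and $q_{\Delta_j}(x')$ are positive and determined by $q_R$. Thus (\ref{eq:case1}) proves (G1). It also shows that $\Sigma_{R\setminus\{r\}}$ is the $r$-hull of $\Sigma_R$.

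{\it Case 2: some $\Delta_j$ is not covered for $r$.} Then $\Delta$ is covered for $r$, as no edge out of $r$ is rigid. Case 1 applies to the good set $R'=R\cap\an(\Delta)$. So $q_{R'\setminus\{r\}}$ is determined by $p(O)$, and its support is the $r$-hull of $\Sigma_{R'}$. By (G2) this hull is $\Sigma_{R'}$ itself. Since $\Delta$ is a district of both $R$ and $R'$,
\begin{equation}\label{eq:case2}
q_{R\setminus\{r\}}=q_R\,q_{R'\setminus\{r\}}/q_{R'}\qquad\text{on }\Sigma_{R'}.
\end{equation}
Off $\Sigma_{R'}$, both $q_R$ and $q_{R\setminus\{r\}}$ vanish by Lemma~\ref{lem:q}(iv). This proves (G1), and shows that $\Sigma_{R\setminus\{r\}}=\Sigma_R$.

For (G2), let $M$ be ancestral and covered for $s\in R\setminus\{r\}$. If $r\notin M$ there is nothing to prove. If $r\in M$, then $q_{R\cap M}$ and $q_{(R\setminus\{r\})\cap M}$ arise from $q_R$ and $q_{R\setminus\{r\}}$ by summing over the same coordinates $R\setminus M$. Hence $\Sigma_{(R\setminus\{r\})\cap M}$ is either $\Sigma_{R\cap M}$ or its $r$-hull. Both are $s$-free.
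\end{proof}

\subsection{Identification of $p(Y(b))$}\label{sec:sound}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}]
Fix $D$ and put $R=R(D)$, which is good by Lemma~\ref{lem:delete}. Every vertex of $R\setminus D$ is the tail of a rigid edge, so by (c) it is not a treatment. Following rigid edges from it leads to $D$ without using an edge out of $B$. Thus $R\subseteq Y^*\cap\an(D)$, and $D$ is a district of $R$.

Put $W=B\cap D$. By (c), no $r\in W$ has a child in $D$. If $r\in W$ has a child in another district $\Delta'$, then $\Delta'$ or $D$ is covered for $r$. As $\Delta'\subseteq\an(D)$, the district $\Delta'$ is covered in either case.

Suppose that $q^b_{Y^*}(x)>0$. By Lemma~\ref{lem:q}(iv) and (\ref{eq:sub}), we have $q_D(x^D)>0$ and $q_{R\setminus D}(x^b)>0$. The configurations $x^D$ and $x^b$ agree off $W$, so Lemma~\ref{lem:splice} gives $x^D\in\Sigma_R$.

It follows from (\ref{eq:districts}), (\ref{eq:sub}) and Lemma~\ref{lem:q}(v) that
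\begin{equation}\label{eq:formula}
p(Y^*(b)=x_{Y^*})=\prod_D\ \prod_{i\in D}\frac{q_{R(D)\cap[i]}(x^D)}{q_{R(D)\cap[i-1]}(x^D)}
\end{equation}
if $x^D\in\Sigma_{R(D)}$ for every $D$, and that the probability is zero otherwise. Each $q_{R(D)}$ is computed from $p(O)$ by (\ref{eq:case1}) and (\ref{eq:case2}), and the terms in (\ref{eq:formula}) are its margins.
\end{proof}

\subsection{Failure of identification}\label{sec:complete}

We adapt the parity construction of \citet{sp} so that it uses several districts and respects $\C$. Sums of bits are taken modulo $2$. A {\it noise bit} equals $1$ with probability $1/4$, independently of all other sources of randomness.
\medskip

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Let $R$ be an obstruction for $D$, and let $F$ be the district of $R$ containing $D$. Let $T$ be the set of tails of rigid edges, so that $R\setminus D\subseteq T$ and $B\cap T\ne\emptyset$. For each $l\in T$ choose a rigid edge $l\to c(l)$.

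Each observed variable consists of three bits $(u_i,v_i,z_i)$. Call the bits $u_l$, $l\in T$, and $v_d$, $d\in D$, {\it active}; every vertex of $R$ has one or two of them. Bits not specified below are independent and fair. Hidden variables generate and copy bits. In this way a directed edge of the projection can transmit a value, and a bidirected edge can supply a fresh fair bit to both endpoints.

{\it The first model.} In each district of $R$ choose a bidirected spanning tree, with a fair bit on each edge. Vertex $i\in R$ draws its active bits uniformly, subject to their sum being
\begin{equation}\label{eq:mech}
(\text{sum of the tree bits at }i)+\sum_{l:\,c(l)=i}u_l .
\end{equation}
At one vertex of $D$ a noise bit $\epsilon$ is added to (\ref{eq:mech}). For a district $\Delta$ of $R$ put
\[
\ell_\Delta=\sum_{l\in\Delta\cap T}u_l+\sum_{d\in\Delta\cap D}v_d+\sum_{l:\,c(l)\in\Delta}u_l .
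\]
The sums of tree bits at the vertices of $\Delta$ form a uniform vector of even weight. Hence the distribution of $(u,v)$ is proportional to
\begin{equation}\label{eq:law}
\bigl(2+(-1)^{\ell_F}\bigr)\prod_{\Delta\ne F}1\{\ell_\Delta=0\}.
\end{equation}

{\it The second model.} Only the mechanisms in $F$ change. Their $u$-bits are fair. Each $v_d$, $d\in D$, is the sum of the bits at $d$ on a spanning tree of $D$, with $\epsilon$ added at one vertex. This gives (\ref{eq:law}) with $\ell_F$ replaced by $\bar v=\sum_{d\in D}v_d$. Since $\sum_\Delta\ell_\Delta=\bar v$, the two distributions are equal.

{\it Transmission to $Y$.} Each $l\in Y^*\setminus Y$ lies outside $B$ and has a child $c'(l)\in Y^*$. In both models set
\[
z_i=1\{i\in D\}\,v_i+\sum_{l:\,c'(l)=i}z_l+\epsilon_i\qquad(i\in Y^*),
\]
with noise bits $\epsilon_i$. The models then agree on $p(O)$. Its support is the linear space defined by $\ell_\Delta=0$ for $\Delta\ne F$.

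{\it The constraints hold.} Take $p(S\mid Z)>0$ in $\C$ and put $L=S\cup Z$. The projection of the support on $L$ is defined by those sums of the forms $\ell_\Delta$, $\Delta\neq F$, that involve only bits of $L$. It suffices to show that no such sum involves a bit of $S$.

Let $N\subseteq T$ be the union of the districts in such a sum. The sum involves only $u$-bits, and it involves $u_l$ precisely when $l\in T$ and exactly one of $l,c(l)$ is in $N$. Suppose $N\not\subseteq L$, and let $l$ be the last vertex of $N\setminus L$. As $u_l$ is absent from the sum, $c(l)\in N$. Then $c(l)\in L$ by the choice of $l$, so $l\in L$ because $L$ is ancestral. This contradiction shows that $N\subseteq L$. If the sum involved $u_r$ with $r\in S$, then $r$ and $c(r)$ would lie in different districts, one of them covered for $r$. This contradicts rigidity.

{\it The effects differ.} In both models and under every $b$,
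\[
\sum_{i\in Y}z_i=\bar v+\sum_{i\in Y^*}\epsilon_i,\qquad\text{so}\qquad
E(-1)^{\sum_{i\in Y}z_i}=2^{-|Y^*|}\,E(-1)^{\bar v}.
\]
In the second model $E(-1)^{\bar v}=1/2$ for every $b$. In the first, summing (\ref{eq:mech}) over $R$ gives
\[
\bar v=\epsilon+\sum_{l\in B\cap T}(u_l+\beta_l),
\]
where $u_l$ is the natural value and $\beta_l$ is the $u$-bit of $b_l$. Draw $b$ uniformly at random. For the last $l\in B\cap T$, the bit $\beta_l$ is independent of all the other terms, so $E(-1)^{\bar v}=0$. Hence the two models disagree on $p(Y(b))$ for some $b$.
\end{proof}

\subsection{Discussion of relation to earlier work}

Case 2 of Lemma~\ref{lem:delete} plays the role of the fixing operation of \citet{nested}. Case 1 is marginalization when $m=0$. When $m>0$, it removes a vertex that has children, even if its own district is not covered. The theorem shows that these two steps exhaust what ancestral constraints allow.

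By relabeling and splitting states, the counterexample extends to any $b$ and any observed state spaces with at least eight elements. For prescribed smaller state spaces we claim only that (c) is sufficient. We do not treat continuous variables or conditional distributions of potential outcomes.

\section{The Role of Ancestral Sets}

It is natural to seek a criterion for arbitrary lists of constraints. We now show that no computable one exists.

\begin{theorem}\label{thm:undec}
It is undecidable, given $\G$, $O$, $B$, $Y$ and $\C$, whether $p(Y(b))$ is identified under $\C$. Indeed, the identified instances are not recursively enumerable. Both statements remain true with three treatments, one outcome, and either of the following restrictions:
\begin{itemize}
\item[\rm(1)] there are no hidden variables;
\item[\rm(2)] for each constraint, $S\cup Z$ is ancestral or becomes so on adding one parentless vertex.
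\end{itemize}
\end{theorem}

Thus no effective system of rules derives exactly the identified instances. \citet{kivva26} show that the do-calculus is incomplete for a different problem, in which distributions are positive but only some margins are available. Undecidability is known for implications between database dependencies \citep{herrmann} and between conditional independences \citep{ky,li}. From that work we borrow the idea of encoding a word problem by ternary relations. Positivity constraints cannot require one variable to be a function of others, so a further device is needed; ours is based on additive secret sharing.

An instance of the {\it word problem for finite semigroups} consists of an alphabet $\Gamma$, finitely many relations $u=v$ between nonempty words, and two nonempty words $w,w'$. It is {\it valid} if every assignment of the letters to elements of a finite semigroup that satisfies the relations also satisfies $w=w'$. Validity is undecidable \citep{gurevich}. The invalid instances can be enumerated, so the valid ones cannot. We may assume that the two sides of each relation, and also $w$ and $w'$, are distinct words.

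From an instance we construct a problem that is identified if and only if the instance is valid. This will prove Theorem~\ref{thm:undec}.

\subsection{The construction}

\noindent{\bf Base variables.} There are three parentless vertices $H_1,H_2,H_3$. Their children are, respectively:
\begin{itemize}
\item the {\it left} variables $I,I',J,C_0$ and $C_g$, $g\in\Gamma$;
\item the {\it right} variables $\bar I,\bar I',\bar J,\bar C_0$ and $\bar C_g$, $g\in\Gamma$;
\item the {\it switches} $\rho,\rho'$.
\end{itemize}
These children are the base variables, and the treatments are $I'$, $\bar I'$ and $\rho'$. We impose $p(X)>0$ for each base variable $X$, together with
\begin{equation}\label{eq:frame}
p(I\mid C_0)>0,\quad p(J\mid C_g)>0,\quad p(\bar I\mid\bar C_0)>0,\quad p(\bar J\mid\bar C_g)>0\qquad(g\in\Gamma).
\end{equation}

\noindent{\bf Symbols and equations.} Each {\it symbol} has a {\it scope}, consisting of one left and one right variable. An {\it equation} is a formal signed sum of two or three distinct symbols.

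Let $\mathcal W$ consist of the letters and all prefixes of the words in the instance, including the empty word. For $u\in\mathcal W$ there is a symbol $f_u$ with scope $(I,\bar I)$. The {\it ordinary} equations are the following and their negatives; the scope of each further symbol is shown at its first occurrence:
\begin{align}
&f_{ug}-h_{ug}(J,\bar I)-e_{ug}(C_0,\bar I),&&h_{ug}-f_u-d_{ug}(C_g,\bar I)&&(g\in\Gamma,\ ug\in\mathcal W),\label{eq:left}\\
&f_g-\bar h_g(I,\bar J)-\bar e_g(I,\bar C_0),&&\bar h_g-f_\emptyset-\bar d_g(I,\bar C_g)&&(g\in\Gamma),\label{eq:right}\\
&f_u-f_v&&&&(u=v\text{ a relation}).\label{eq:rel}
\end{align}
There are also four {\it goal} symbols $\gamma_1,\dots,\gamma_4$, with scopes $(I,\bar I)$, $(I',\bar I)$, $(I,\bar I')$ and $(I',\bar I')$. With $\eta=(1,-1,-1,1)$, their equations are
\begin{equation}\label{eq:goal}
\gamma_j-\eta_jf_w+\eta_jf_{w'}\qquad(j=1,\dots,4).
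\end{equation}

\noindent{\bf Tokens.} Each goal symbol has one {\it cell}, and every other symbol has $21$. A cell consists of two new vertices, its $+$ {\it token} and its $-$ {\it token}. The base parents of a token are the scope of its symbol and $\rho$. The only exception is that the $-$ token of a goal cell has $\rho'$ in place of $\rho$. The outcome $Y$ is a further vertex whose parents are all the tokens.
\medskip

\noindent{\bf Groups and masks.} The two tokens of each cell form a {\it group}. Also, for each equation $\sum_f\varepsilon_ff$ and each choice of one cell per symbol in it, the tokens of sign $\varepsilon_f$ in the chosen cells form a group, called a {\it junction}. Each group $T$ has a parentless vertex $m_T$, its {\it mask}, whose children are the tokens in $T$.

Let $\Pi_T$ be the set of base parents of $T$. Let $S_T$ be $\{\rho\}$ for a junction, the scope for a goal cell, and $\Pi_T$ for any other cell. For each group we impose
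\begin{equation}\label{eq:group}
p\bigl(S_T\bigm|\Pi_T\setminus S_T,\ T,\ \text{all masks except }m_T\bigr)>0 .
\end{equation}

For restriction (1), every vertex is observed. For restriction (2), only $H_1,H_2,H_3$ are hidden. Every set of base variables is then ancestral, and the set in (\ref{eq:group}) lacks only $m_T$. The proofs below cover both cases.

\subsection{Identification for valid instances}

Fix a model satisfying the constraints, and call an assignment {\it possible} if it has positive probability under $p(O)$. The left variables, the right variables, the switches and the individual masks are mutually independent.

A {\it term} $[f;y]$ is a symbol together with a value $y$ of its scope. An {\it evaluation} of an equation $\sum_f\varepsilon_ff$ is the formal sum $\sum_f\varepsilon_f[f;y_f]$, where the $y_f$ are the restrictions of one possible assignment to the union of the scopes.

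Let $\pi=(\alpha_1,\alpha_2)$ and $\bar\pi=(\bar\alpha_1,\bar\alpha_2)$ be pairs of values of the left and right variables in the scope of $f$. Define the {\it square}
\[
Q(f;\pi,\bar\pi)=\sum_{i,j=1}^2(-1)^{i+j}[f;\alpha_i,\bar\alpha_j].
\]
Two squares are {\it adjacent} if their difference is a sum of four evaluations of ordinary equations. Let $\sim$ be the equivalence relation generated by adjacency.

\begin{lemma}\label{lem:squares}
If the instance is valid, then $Q(f_w;\pi,\bar\pi)\sim Q(f_{w'};\pi,\bar\pi)$ for all $\pi,\bar\pi$.
\end{lemma}

\begin{proof}
Fix $g\in\Gamma$ and a pair $\pi=(\alpha_1,\alpha_2)$ of values of $I$. Choose a possible value $(\alpha_1,\beta_1,\kappa)$ of $(I,J,C_0)$. By (\ref{eq:frame}), $(\alpha_2,\beta_2,\kappa)$ is possible for some $\beta_2$. Next choose a possible value $(\alpha'_1,\beta_1,\kappa')$ of $(I,J,C_g)$. By (\ref{eq:frame}), $(\alpha'_2,\beta_2,\kappa')$ is possible for some $\alpha_2'$. Define $\tau_g\pi=(\alpha'_1,\alpha'_2)$.

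Take alternating sums of evaluations of (\ref{eq:left}) at these triples and at $\bar\alpha_1,\bar\alpha_2$. The terms in $e_{ug}$ and $d_{ug}$ cancel, leaving
\[
Q(f_{ug};\pi,\bar\pi)\sim Q(h_{ug};(\beta_1,\beta_2),\bar\pi)\sim Q(f_u;\tau_g\pi,\bar\pi).
\]
Extend $\tau$ to words by $\tau_{ug}=\tau_u\circ\tau_g$, with $\tau_\emptyset$ the identity. Then
\begin{equation}\label{eq:tau}
Q(f_u;\pi,\bar\pi)\sim Q(f_\emptyset;\tau_u\pi,\bar\pi)\qquad(u\in\mathcal W).
\end{equation}
The same argument applied to (\ref{eq:right}) gives maps $\sigma_g$ on pairs of values of $\bar I$ such that
\begin{equation}\label{eq:sigma}
Q(f_\emptyset;\tau_g\pi,\bar\pi)\sim Q(f_g;\pi,\bar\pi)\sim Q(f_\emptyset;\pi,\sigma_g\bar\pi).
\end{equation}

Write $\pi\approx\pi'$ if $Q(f_\emptyset;\pi,\bar\pi)\sim Q(f_\emptyset;\pi',\bar\pi)$ for all $\bar\pi$. By (\ref{eq:sigma}), each $\tau_g$ respects $\approx$. The $\tau_g$ therefore generate a finite semigroup of maps on the equivalence classes. By (\ref{eq:rel}) and (\ref{eq:tau}), this semigroup satisfies the relations. Validity gives $\tau_w\pi\approx\tau_{w'}\pi$, and (\ref{eq:tau}) completes the proof.
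\end{proof}

The next lemma turns this formal equivalence into a statement about supports.

\begin{lemma}
If the instance is valid, then $p(Y(b))$ is identified.
\end{lemma}

\begin{proof}
Fix $x$ in the support of $p(O(b))$, and let $y$ be its vector of token values. We show that $p(y)>0$.

{\it Moves.} A {\it placement} gives each token its own values for its base parents; different tokens may hold different values of the same variable. A placement is {\it feasible} if, for some possible value of the masks, the kernel of every token $t$ gives positive probability to $y_t$. The initial placement, read from $x^b$, is feasible.

Suppose that, in a feasible placement, the tokens of a group $T$ hold restrictions of a single possible assignment to $\Pi_T$. Then this assignment, the mask values and $y_T$ are jointly possible. By (\ref{eq:group}), they remain so when $S_T$ is given any new value, provided that $m_T$ is suitably changed. No token outside $T$ depends on $m_T$. Hence changing the value of $S_T$ throughout $T$ preserves feasibility. We call this a {\it move}.

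{\it Storing terms.} Call $x_\rho$ `on', and choose a value `off' of $\rho$ that is jointly possible with $\rho'=b_{\rho'}$. These are only labels, and the two values may coincide. The $-$ token of a goal cell always counts as off. The two tokens of a cell will always hold the same value $s$ of the scope. A cell for $f$ {\it stores} $\varepsilon[f;s]$ if its token of sign $\varepsilon$ is on and the other is off. It is {\it empty} if both have the same label. One move takes an empty non-goal cell to any value of its scope and of $\rho$.

We maintain that no two stored terms cancel. To subtract an evaluation $\sum_f\varepsilon_f[f;s_f]$ from the stored sum, proceed as follows. For each $f$, choose a cell storing $\varepsilon_f[f;s_f]$ if there is one. Otherwise choose an empty cell and move it to $s_f$ with both tokens on. Then use the junction of the chosen cells to turn its tokens off. Cells of the first kind become empty, and those of the second kind now store $-\varepsilon_f[f;s_f]$. For non-goal symbols, an empty cell is available whenever at most $20$ terms are stored.

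{\it Emptying the cells.} Initially the non-goal cells are empty, and each goal cell stores one term with sign $+$. Put $\alpha_1=x_I$, and choose a value $\alpha_2$ of $I$ that is jointly possible with $I'=b_{I'}$. Choose $\bar\alpha_1,\bar\alpha_2$ likewise, and put $\pi=(\alpha_1,\alpha_2)$, $\bar\pi=(\bar\alpha_1,\bar\alpha_2)$. Subtract one evaluation of each equation (\ref{eq:goal}), taking $I=\alpha_2$ when $I'$ is in the scope of $\gamma_j$ and $I=\alpha_1$ otherwise, and similarly on the right. This empties the goal cells and leaves the stored sum
\[
Q(f_w;\pi,\bar\pi)-Q(f_{w'};\pi,\bar\pi).
\]
By Lemma~\ref{lem:squares}, the first square can be changed into the second through a sequence of adjacent squares. Each step subtracts four evaluations, so at most $8+4\cdot3=20$ terms are ever stored. At the end every cell is empty.

Choose a possible assignment to all the base variables with $\rho$ off and $\rho'=b_{\rho'}$. Every cell can now be moved to this assignment; for the goal cells, the switches already agree with it. Feasibility of the resulting placement gives $p(y)>0$.

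{\it Conclusion.} The intervention does not change the joint distribution of the vertices other than the tokens and $Y$. The parents of a token are a left variable, a right variable, a switch and some masks, so each parent configuration reached under $b$ is possible. We have just shown the same for the parents of $Y$. Thus every row of a token kernel or of $k_Y$ that receives positive weight in (\ref{eq:g}) is an observed conditional distribution. Hence $p(O)$ determines $p(O(b))$.
\end{proof}

\subsection{Failure of identification for invalid instances}

\begin{lemma}
If the instance is invalid, then $p(Y(b))$ is not identified.
\end{lemma}

\begin{proof}
Take a finite semigroup in which the relations hold and $w\ne w'$, and adjoin an identity. Let $\mathbb M$ be the vector space over $\mathbb F_2$ with this monoid as basis, and let $\langle\cdot,\cdot\rangle$ be the standard bilinear form. Words act on $\mathbb M$ by left multiplication. As matrices they satisfy the relations, and $w+w'\ne0$.

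Let $H_1=(I,J)$ and $H_2=(\bar I,\bar J)$ be uniform on $\mathbb M^2$, and let $H_3=\rho=\rho'$ be a fair bit. Put
\begin{align*}
I'&=I,& C_0&=I+J,& C_g&=I+gJ,\\
\bar I'&=\bar I,& \bar C_0&=\bar I+\bar J,& \bar C_g&=\bar I+g^\top\bar J .
\end{align*}
Every base variable is uniform, and (\ref{eq:frame}) holds by independence. Interpret the symbols as the following functions of their scopes:
\begin{gather*}
f_u=\langle uI,\bar I\rangle,\quad h_{ug}=\langle ugJ,\bar I\rangle,\quad
e_{ug}=\langle ugC_0,\bar I\rangle,\quad d_{ug}=\langle uC_g,\bar I\rangle,\\
\bar h_g=\langle gI,\bar J\rangle,\quad \bar e_g=\langle gI,\bar C_0\rangle,\quad \bar d_g=\langle I,\bar C_g\rangle,\quad
\gamma_j=\langle(w+w')X,\bar X\rangle,
\end{gather*}
where $(X,\bar X)$ is the scope of $\gamma_j$. By substitution, each of (\ref{eq:left})--(\ref{eq:goal}) vanishes modulo $2$ in the absence of intervention.

Let $m_T$ be uniform on the vectors of even weight in $\mathbb F_2^T$. The {\it signal} of a token is the product of its switch parent and the function assigned to its symbol. The token equals its signal plus its coordinate in each of its masks.

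Without intervention, the signals in any group $T$ sum to zero. So, given the base variables and the other masks, the tokens in $T$ are uniform subject to a parity that depends only on the other masks. Thus $T$ and the other masks are jointly independent of the base variables. Since $p(S_T\mid\Pi_T\setminus S_T)>0$, the constraint (\ref{eq:group}) holds.

In the sum of all the tokens, the masks and the signals of non-goal cells cancel. What remains is $(\rho+\rho')\sum_j\gamma_j$, which is zero without intervention. When the three treatments are set to zero it becomes $\rho\,\langle(w+w')I,\bar I\rangle$, which equals $1$ with positive probability. Let $Y=0$ in one model, and let $Y$ be the sum of the tokens in another. Both models satisfy the constraints and have the same $p(V)$, but they disagree on $p(Y(b))$ at $b=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:undec}. The proof uses the absence of a bound on the sizes of the state spaces, and it uses constraints that condition on descendants. We leave open whether identifiability is decidable when every constraint has the marginal form $p(S)>0$.

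\end{document}
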